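\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\df}{\operatorname{df}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\title{On the Length of Collapsing Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word over an alphabet of $t$ letters is called $n$-collapsing if it shrinks the state set of a finite automaton by at least $n$ states whenever some word does so. The same word must serve all automata, whatever their size. Sauer and Stone proved in 1991 that such words exist. Their minimal length has been known to lie between $t^n$ and $t^{n^2/2+O(n)}$.

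We determine its rate of growth: for every fixed $t\ge2$, the shortest $n$-collapsing word has length $t^{n+o(n)}$. The main step is a random procedure that never sees the automaton and yet, with probability $t^{-n-o(n)}$, produces a word of subexponential length that shrinks it by $n$ states.
\end{abstract}

\section{Introduction}

An \emph{automaton} over an alphabet $\Sigma$ of $t\ge 2$ letters is a finite set $Q$ of states on which every letter acts as a map $Q\to Q$. Words act on the right. The \emph{deficiency} of a word $w$ is $\df(w)=|Q|-|Qw|$, and the automaton is \emph{$n$-compressible} if some word has deficiency at least $n$. A word is \emph{$n$-collapsing} if it has deficiency at least $n$ in every $n$-compressible automaton over $\Sigma$. We write $c(n,t)$ for the length of the shortest such word.

Since the number of states is unrestricted, even the finiteness of $c(n,t)$ needs a proof. It was given by Sauer and Stone \cite{SS}. A collapsing word is a black-box test for compressibility. Words of this kind are also used in the study of identities of transformation semigroups \cite{PSSSV} and of free profinite semigroups \cite{AV}.

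An $n$-collapsing word contains every word $v$ of length $n$ as a factor. Indeed, the minimal automaton of $\Sigma^*v\Sigma^*$ has $n+1$ states, and a word has deficiency $n$ in it exactly when it contains $v$. This gives the classical bound $c(n,t)\ge t^n+n-1$. In the other direction, the construction of Sauer and Stone has doubly exponential length. Margolis, Pin and Volkov \cite{MPV} reduced this to $t^{n^2/2+O(n)}$, which is the best published bound known to us. Closing the gap is a basic open problem of the subject; see \cite{MPV,APV}.

\subsection{Our results}

Throughout, $t$ is fixed, implied constants depend only on $t$, and logarithms are binary. We show that the classical lower bound has the right exponent.

\begin{thm}\label{main}
For all $n\ge2$,
\[ t^n\le c(n,t)\le t^{\,n+O(n^{7/8}\log^4 n)}. \]
In particular, $\lim_{n\to\infty}c(n,t)^{1/n}=t$.
\end{thm}

The proof has three parts.
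\begin{enumerate}
\item In Section \ref{core} we treat automata of bounded size that are strongly connected or have a zero. Raising the deficiency from $i$ to $i+1$ can require a specific word of about $i$ letters, and paying for these words separately is what produces the exponent $n^2/2$. We choose them so that they share almost all their letters. Each new letter is charged to one dimension of a vector space of dimension at most $n$.
\item In Section \ref{poly} we extend this to all automata with polynomially many states.
\item In Section \ref{arb} we remove the bound on the number of states. This step squares the lengths of the words it is given. It is therefore essential that the first two parts yield many short words rather than one long word.
\end{enumerate}

\subsection{Implications of our results}

Concatenating $k$-collapsing words for $k\le n$ gives one word of length $t^{n+o(n)}$ that has the smallest possible image in every automaton whose largest deficiency is at most $n$. In particular it resets all synchronizing automata with at most $n+1$ states. Thus, at the exponential scale, serving automata of all sizes costs no more than listing the words of length $n$.

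Our proof is probabilistic, and we have not optimized the error term. We do not know whether $c(n,t)/t^n$ is bounded by a polynomial in $n$.

\subsection{Related work}

Collapsing words are surveyed in \cite{APV}. The $2$-collapsing words were characterized through subgroups of free groups in \cite{ACV}, and Petrov \cite{Pet} proved that being $n$-collapsing is decidable. The corresponding problem for a single known automaton goes back to \v Cern\'y and Pin; see \cite{Sz26}. From it we use the bound of Pin and Frankl \cite{Pin,Fr}:
\begin{equation}\label{pin}
\text{a $d$-compressible automaton has a word $w$ with $\df(w)\ge d$ and $|w|\le\tbinom{d+2}{3}\le d^3$.}
\end{equation}

Several of our tools come from elsewhere. Weighing the classes of a word by a stationary distribution is due to Friedman \cite{Fri}. Ascending chains of subspaces are a standard way to find short compressing words \cite{Kari,BS,Sz18}. We count small singular values of an integer matrix as in L\"uck's approximation theorem \cite{Luck}. Lemma \ref{inw} is the generator of Impagliazzo, Nisan and Wigderson \cite{INW}, with the dimension-free analysis of \cite{RV,HPV}.

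\section{Automata that are strongly connected or have a zero}\label{core}

We begin with some terminology.

\begin{deff}
The \emph{rank} of a word $w$ is $r(w)=|Qw|$. Its \emph{holes} are the states outside $Qw$, and its \emph{classes} are the sets $\{x:xw=y\}$ with $y\in Qw$. We write $M_w$ for the $0/1$ matrix of $w$, acting on row vectors, and $\one_P$ for the indicator row vector of $P\subseteq Q$. A \emph{zero} is a state that is fixed by every letter and reachable from every state.
\end{deff}

The main result of this section is the following.

\begin{thm}\label{gen}
Let $N\ge2$ and $1\le d\le N$. There is a probability distribution on words of length $2^{O(\sqrt d\log^4N)}$ with the following property. In every $d$-compressible automaton with at most $N$ states that is strongly connected or has a zero, a word $w$ drawn from this distribution satisfies
\[ \Pr[\df(w)\ge d]\ \ge\ t^{-d}\,2^{-O(\sqrt d\log^4N)} . \]
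\end{thm}

The distribution is the output of a random procedure, the \emph{generator}, which knows $t,d,N$ but not the automaton. Many of its steps are \emph{guesses}, that is, uniform choices from a finite set determined by earlier steps. Whether to stop or continue is always guessed with a fair coin. A word $v$ of length at most $N+1$ is guessed by choosing its length and then its letters, which succeeds with probability $t^{-|v|}/(N+2)$.

In the analysis we fix an automaton as in the theorem, say which outcomes of each step are correct, and multiply the conditional probabilities. Bounds on lengths are claimed only for correct runs; an output that is too long is replaced by the empty word $\varepsilon$. We put
\[ K=\lfloor\sqrt d\rfloor+1,\qquad h=\sqrt d\,\log N,\qquad \delta=N^{-K-10}. \]

\subsection{Moving single states}

Plain random words already connect the states of an image, apart from a division into a few clusters.

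\begin{lem}\label{clusters}
The generator can produce a word $e$ and a list $\T_0\ni\varepsilon$ of $N^{O(1)}$ words such that, with probability at least $1/2$, all these words have length $2^{O(h)}$ and one of the following holds.
\begin{itemize}
\item We have $\df(e)\ge d$.
\item The word $e$ permutes $S=Qe$, and $S$ is partitioned into at most $K$ \emph{clusters}. For all $x,y$ in the same cluster there is $c\in\T_0$ with $xce=y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\alpha=(2t)^{-K}$ and $\eta=\alpha/(8N^3)$. Build a random word $f$ as follows: at each step stop with probability $\eta$, and otherwise append a uniform letter. Let $G(x,y)=\Pr[xf=y]$, and let $F(x,y)$ be the probability that the path from $x$ labelled by $f$ visits $y$. By the Markov property,
\[ G(x,y)=F(x,y)G(y,y),\qquad F(x,z)\ge F(x,y)F(y,z). \]
Let $Y$ be the set of states $y$ with $\sum_xG(x,y)\ge1/(4N)$. Then $Qf\subseteq Y$ with probability at least $3/4$.

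Fix $y\in Y$, so that $G(y,y)\ge1/(4N^2)$. If $\rho$ is the probability that the path from $y$ never returns to $y$, then $G(y,y)=\eta/\rho$. Hence $\rho\le4N^2\eta=\alpha/(2N)$. Let $z\ne y$ be reachable from $y$ by at most $K$ letters. The path from $y$ begins with a given shortest path to $z$ with probability at least $\alpha$. Considering the first excursion from $y$, we get
\[ \rho\ge\alpha\,(1-F(z,y)),\qquad 1-F(y,z)\le\rho+(1-\alpha)(1-F(y,z)). \]
So both $F(z,y)$ and $F(y,z)$ are at least $1-1/(2N)$.

Join all such pairs $y,z$ by an undirected edge, and consider the connected components that meet $Y$. Inside one component $F\ge1/2$. Thus $G(x,y)\ge1/(8N^2)$ whenever $x,y\in Y$ lie in the same component.

We count these components. Some state is reachable from all states, so at most one component $C$ contains everything reachable from $C\cap Y$. For any other component $C$, take a shortest path from $C\cap Y$ to the complement of $C$. It is longer than $K$, and the $K$ states after its origin are distinct and lie in $C\setminus Y$. There are therefore at most $1+|Q\setminus Y|/K$ components.

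Now draw independent copies $f_0,\dots,f_m$ of $f$, where $m=40N^3$. Their total length exceeds $8(m+1)/\eta$ with probability at most $1/8$. The probability that some $x,y\in Y$ in a common component have $xf_i\neq y$ for all $i\ge1$ is at most $N^2\exp(-5N)<1/8$. So with probability at least $1/2$ neither event occurs and $Qf_0\subseteq Y$. Put
\[ e=f_0^N,\qquad \T_0=\{\varepsilon\}\cup\{f_ie^k:1\le i\le m,\ 0\le k<N\}. \]
Then $S=Qe\subseteq Y$ is the set of periodic states of $f_0$, and $e$ permutes it. The clusters are the nonempty intersections of $S$ with the components. If $\df(e)<d$, then $|Q\setminus Y|<d$ and there are at most $K$ clusters. For $x,y$ in one cluster, choose $i$ with $xf_i=y$ and $k<N$ with $ye^{k+1}=y$, and take $c=f_ie^k$.
\end{proof}

If $\df(e)\ge d$, the correct step is to output $e$. From now on we assume $\df(e)<d$ and the second alternative. We next connect the clusters by guessed words. The number $p_0$ below counts the letters we pay for, and item (b) records them as dimensions.

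\begin{lem}\label{connect}
There is an integer $0\le p_0<d$ such that, with probability at least $t^{-p_0}2^{-O(h)}$, the generator does the following. If the automaton has a zero, it produces a word of rank one and length $2^{O(h)}$. If the automaton is strongly connected, it produces two nonempty lists $\G,\C_0$ of $2^{O(h)}$ words of length $2^{O(h)}$ such that:
\begin{itemize}
\item[(a)] there is a probability distribution $\pi$ on $Q$ with $\bigl|\Pr_{g\in\G}[xg\in B]-\pi(B)\bigr|\le\delta/N$ for all $x\in Q$ and $B\subseteq Q$;
\item[(b)] for every nonempty $P\subseteq Q$, the vectors $\one_PM_c$ with $c\in\C_0$ span a space of dimension at least $p_0$.
\end{itemize}
\end{lem}

\begin{proof}
We build lists $\T_0\subseteq\T_1\subseteq\cdots$. Let $\Gamma_j$ be the digraph on $S$ with the edges $x\to xce$, $c\in\T_j$. Every cluster is a complete digraph with loops, so shortest paths in $\Gamma_j$ have at most $2K$ edges. Call a strong component \emph{closed} if no edge leaves it, and let $X_j$ be the union of the closed components.

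Suppose there are $x\in X_j$, $c\in\T_j$ and a word $v$ such that $xcve$ lies outside the component of $x$. Fix such a triple with $|v|$ minimal. Write $x_j=x$ and $m_j=|v|\ge1$, and let $H_j$ be the component of $x_j$. Put $c_{j,i}=cv_1\cdots v_i$, where $v_i$ is the $i$th letter of $v$, and
\[ \T_{j+1}=\T_j\cup\{c_{j,1},\dots,c_{j,m_j}\}. \]
If there is no such triple, stop and put $J=j$.

Adding edges increases neither the number of components nor the number of closed components. At each step one of the two decreases, since either components merge or $H_j$ ceases to be closed. Hence $J\le2K$.

Order the pairs $(j,i)$ with $j<J$ and $1\le i<m_j$ lexicographically, and let $p_0$ be their number. Put $y_{j,i}=x_jc_{j,i}$. We \textbf{claim} that
\begin{equation}\label{tri}
y_{j,i}\notin S,\qquad\text{and}\qquad y_{j,i}\notin X_{j'}c_{j',i'}\ \text{ for every earlier pair }(j',i').
\end{equation}
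Otherwise $y_{j,i}=x'c'$, where either $x'\in S$ and $c'=\varepsilon$, or $x'\in X_{j'}$ and $c'=c_{j',i'}$. In both cases $x'$ and $x'c'e$ lie in the same component of $\Gamma_j$. In the first case this is because $e$ permutes $S$. In the second it holds already in $\Gamma_{j'}$, by the minimality of $m_{j'}$. The minimality of $m_j$ gives $y_{j,i}e\in H_j$, so $x'\in H_j$. Now let $v$ be the word chosen at step $j$. Then $x'c'v_{i+1}\cdots v_{m_j}e\notin H_j$, and $c'v_{i+1}\cdots v_{m_j}$ is a word of $\T_j$ followed by fewer than $m_j$ letters. This contradiction proves the claim.

By \eqref{tri} the states $y_{j,i}$ are distinct holes of $e$. So $p_0<d$, every $m_j$ is at most $d$, and $|\T_J|=N^{O(1)}$. The generator guesses $c$ and $v$ at each step. All these guesses are correct with probability at least $t^{-p_0-J}N^{-O(K)}=t^{-p_0}2^{-O(h)}$.

For each $j\le J$, let $D_j$ be a product of $2^{O(h)}$ independent uniform words from $\T_je=\{ce:c\in\T_j\}$. Any $2K$ consecutive factors bring a given state of $S$ into $X_j$ with probability at least $|\T_j|^{-2K}=2^{-O(h)}$. With enough factors, $SD_j\subseteq X_j$ with probability at least $1/2$. We require this for all $j$.

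Since the construction stopped, $xue$ lies in the component of $x$ in $\Gamma_J$ for all $x\in X_J$ and all words $u$. If the automaton has a zero, it follows that $X_J$ consists of the zero alone, and $eD_J$ has rank one. If the automaton is strongly connected, it follows that $\Gamma_J$ is strongly connected. We continue with this case.

Consider the Markov chain on $S$ that applies a uniform word of $\T_Je$. All its $2K$-step transition probabilities are at least $2^{-O(h)}$. By Doeblin's bound, after $2^{O(h)}$ steps it is within $\delta/(2N)$ of its stationary distribution $\pi$ in total variation. Let $\G$ consist of $2^{O(h)}$ independent words, each made of $e$ followed by that many random steps. By Chebyshev's inequality for the $N^2$ transition frequencies, (a) holds with probability at least $1/2$.

Finally, let $\C_0$ consist of $\varepsilon$ and all words $esD_js'c$, where $j<J$, $c\in\T_J$, and $s,s'$ are products of at most $2K$ words of $\T_Je$. Let $P\neq\emptyset$ and let $(j,i)$ be one of our pairs. Choose $s$ sending some state of $Pe$ to $x_j$. As $x_jD_j\in H_j$, we can choose a product $s'$ of words of $\T_je$ with $x_jD_js'=x_j$. Then
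\[ x_j\in PesD_js'\subseteq X_j . \]
So the vector $\one_PM_{esD_js'c_{j,i}}$ is positive at $y_{j,i}$ and supported in $X_jc_{j,i}$. By \eqref{tri}, these $p_0$ vectors are linearly independent.
\end{proof}

This proves Theorem \ref{gen} for automata with a zero. In the rest of the section the automaton is strongly connected and $\G,\C_0,\pi$ are as in Lemma \ref{connect}.

\subsection{Balanced words}

\begin{deff}
The \emph{weight} of a set $B$ is $\pi(B)$. Let $\beta(w)$ be the largest weight of a class of $w$. The word $w$ is \emph{balanced} if $r(w)\beta(w)\le1+2\delta$.
\end{deff}

The weights of the classes add up to one. So every class of a balanced word $w$ has weight within $2\delta$ of $1/r(w)$. The next two lemmas show that balanced words are cheap to produce.

\begin{lem}\label{repeat}
Let $w^+=wg_1wg_2\cdots wg_Lw$, where $L=2N^2/\delta$ and the $g_i$ are independent and uniform in $\G$. With probability at least $1/2$,
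\begin{equation}\label{plus}
r(w^+)\,\beta(w)\le1+2\delta .
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a heaviest class of $w$, and let $P$ be the image of $Q$ just before some $g_i$ is applied. Suppose $|P|\beta(w)>1+2\delta$. By (a), the expected number of $x\in P$ with $xg_i\in B$ is at least $1+\delta$. So with probability at least $\delta/N$ there are two such states, and $g_iw$ merges them. The expected number of steps until $|P|\beta(w)\le1+2\delta$ is thus at most $N^2/\delta$, and Markov's inequality applies.
\end{proof}

\begin{lem}\label{balance}
Let $u_0$ be any word and $u_{i+1}=u_i^+$, with \eqref{plus} holding at every step. Then $u_i$ is balanced for some $i=O(\log^2N)$.
\end{lem}

\begin{proof}
Write $r_i=r(u_i)$. If $r_{i+1}=r_i$, then $u_i$ is balanced by \eqref{plus}. It suffices to show that, starting from an index with rank $r$, within $O(\log N)$ steps either this happens or the rank falls to at most $3r/4$.

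Call a class \emph{light} if its weight is less than $3/(4r)$, and let $\lambda_i$ be the number of light classes of $u_i$. Consider an index $i$, not before the starting one, with $r_{i+2}>3r/4$. The classes of $u_{i+1}$ are unions of classes of $u_i$. None of them contains two classes that are not light, since \eqref{plus} would then give $r_{i+2}\le(1+2\delta)2r/3\le3r/4$. So the number of classes that are not light does not decrease, that is,
\begin{equation}\label{light}
\lambda_{i+1}\le\lambda_i-(r_i-r_{i+1}).
\end{equation}
Let $b=(1+2\delta)/r_{i+1}\ge1/r$. Every class of $u_i$ weighs at most $b$, and every light one at most $3b/4$. Hence $1\le r_ib-\lambda_ib/4$, which gives $\lambda_i\le4(r_i-r_{i+1})+8\delta N$. As $8\delta N<1$ and the other terms are integers, $\lambda_i\le4(r_i-r_{i+1})$. With \eqref{light} we obtain $\lambda_{i+1}\le3\lambda_i/4$. After $O(\log N)$ such steps $\lambda_i=0$, and then \eqref{light} forces $r_{i+1}=r_i$.
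\end{proof}

\subsection{Reusing the guessed letters}

A balanced word sends $\pi$ almost exactly to the uniform distribution on its image. This lets us reproduce, at a later stage, the vectors that were paid for at an earlier one. The small error costs few dimensions, by the following lemma.

\begin{lem}\label{sing}
Let $k\le d$, and let $z_1,\dots,z_k\in\mathbb Z^Q$ be linearly independent, with $\|z_i\|_1\le N$. If $\|z_i'-z_i\|_1\le3N^2\delta$ for all $i$, then $z_1',\dots,z_k'$ span a space of dimension at least $k-2\sqrt d$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be the matrices with rows $z_i$ and $z'_i$. The number $\det(AA^T)$ is a positive integer, so the product of the $k$ singular values of $A$ is at least one. Each of them is at most $N^2$. Hence at most $2k/K\le2\sqrt d$ of them are below $N^{-K}$. The spectral norm of $A-A'$ is at most $3N^3\delta<N^{-K}$, and the claim follows.
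\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The generator works in rounds $j=0,1,\dots$. At the start of round $j$ it has a balanced word $w_j$ and a nonempty list $\C_j$. The word $w_0$ is obtained from $e$ by Lemma \ref{balance}, and $\C_0$ comes from Lemma \ref{connect}. Write $S_j=Qw_j$ and $r_j=|S_j|$. If $\df(w_j)\ge d$, the correct step is to output $w_j$.

Suppose $\df(w_j)<d$. Call a word $u$ \emph{useful} if $|S_juw_j|<r_j$. Every word of deficiency at least $d$ is useful, and so is every word that contains one as a factor. We can therefore fix a useful word $cv$ with $c\in\C_j$ and $m=|v|\ge0$ minimal. The generator guesses $c$ and $v$.

The word $w=w_jcvw_j$ has a class that contains two classes of $w_j$, so $\beta(w)\ge2/r_j-4\delta$. By \eqref{plus}, $r(w^+)\le3r_j/4$. Let $w_{j+1}$ be the balanced word obtained from $w^+$ by Lemma \ref{balance}. Then $r_{j+1}\le3r_j/4$, so there are $O(\log N)$ rounds. Finally put
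\[ \C_j'=\C_j\cup\{cv_1\cdots v_i:1\le i<m\},\qquad
\C_{j+1}=\{gw_jc':g\in\G,\ c'\in\C_j'\}, \]
and $p_{j+1}=p_j+\max(m-1,0)$.

It remains to bound the number of guessed letters. Let
\[ R_j=\spn\{\one_{S_j}M_u:u\in\C_j\},\qquad R_j'=\spn\{\one_{S_j}M_u:u\in\C_j'\}. \]
Let $V$ be the space of vectors in $\mathbb R^Q$ that have the same sum on every class of $w_j$. Then $\dim V=|Q|-r_j+1\le d$. The vector $\one_{S_j}M_u$ lies in $V$ exactly when $u$ sends one state of $S_j$ to each class, that is, when $u$ is not useful.

For $1\le i<m$ let $z_i=\one_{S_j}M_{cv_1\cdots v_i}$. The matrix of $v_{i+1}\cdots v_m$ sends $z_i$ outside $V$. By the minimality of $m$, it sends $R_j$ and $z_1,\dots,z_{i-1}$ into $V$. So $z_i$ is not in their span. Moreover, if $m\ge1$ then no word of $\C'_j$ is useful, so $R'_j\subseteq V$. Thus
\begin{equation}\label{grow}
\dim R_j'=\dim R_j+p_{j+1}-p_j,\qquad\text{and}\quad\dim R_j'\le d\ \text{ if }m\ge1 .
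\end{equation}
In particular $m\le d+1$.

We now pass to the next round. Let
\[ z=\frac{r_j}{r_{j+1}}\ \E_{g\in\G}\ \one_{S_{j+1}}M_{gw_j}. \]
This vector is supported in $S_j$. By (a), and because $w_j$ is balanced, each of its entries on $S_j$ is within $r_j(\delta/N+2\delta)\le3N\delta$ of one. So for every $u\in\C_j'$ the vector $zM_u$, which lies in $R_{j+1}$, is within $3N^2\delta$ of $\one_{S_j}M_u$ in the $\ell_1$ norm. Lemma \ref{sing} gives
\begin{equation}\label{keep}
\dim R_{j+1}\ge\min(\dim R_j',d)-2\sqrt d .
\end{equation}

We claim that
\[ p_j-2j\sqrt d\le\min(\dim R_j,d)\qquad\text{for all }j. \]
For $j=0$ this is Lemma \ref{connect}. If it holds for $j$, then \eqref{grow} gives $p_{j+1}-2j\sqrt d\le\min(\dim R_j',d)$, both for $m\geq1$ and for $m=0$. Now \eqref{keep} gives the claim for $j+1$. Hence the last value $p$ of $p_j$ is at most $d+O(\sqrt d\log N)$.

We can now multiply the probabilities. Lemmas \ref{clusters} and \ref{connect} contribute $t^{-p_0}2^{-O(h)}$. The words $v$ have total length at most $p-p_0+O(\log N)$. Each of the $O(\log N)$ words $c$ is guessed from a list of size $2^{O(h\log N)}$. The $O(\log^3N)$ uses of Lemma \ref{repeat}, the lengths of the words $v$ and the decisions to stop contribute $2^{-O(\log^3N)}$. So the run is correct with probability at least
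\[ t^{-p}\,2^{-O(h\log^2N)}\ \ge\ t^{-d}\,2^{-O(\sqrt d\log^3N)}. \]
Each use of Lemma \ref{repeat} multiplies the largest length so far by at most $2^{O(h)}$, and so does the rest of a round. The output has length $2^{O(h\log^3N)}$.
\end{proof}

\section{The general case}

We first drop the assumption on the structure of the automaton, and then the bound on its size. We use freely that $\df(uwv)\ge\df(w)$ for all words $u,v,w$.

\subsection{Automata of bounded size}\label{poly}

\begin{thm}\label{bounded}
Let $2\le n\le N$ and $\theta=n^{7/8}\log^4N$. There is a set $\W$ of $t^n2^{O(\theta)}$ words, each of length $2^{O(\theta)}$, such that every $n$-compressible automaton with at most $N$ states has a word of deficiency at least $n$ in $\W$.
\end{thm}

\begin{proof}
Fix such an automaton, and let $Q_1,Q_2,\dots$ be its strong components. Let $\A_i$ be the automaton on $Q_i$ in which the transitions leaving $Q_i$, if there are any, are sent to a new absorbing state. It has at most $N$ states, and it is strongly connected or has a zero. The deficiency of $w$ in $\A_i$ is $\df_i(w)=|Q_i\setminus Q_iw|$.

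Since $\df(w)\le\sum_i\df_i(w)$, there are integers $d_i\ge0$ with sum $n$ such that $\A_i$ is $d_i$-compressible. Conversely, suppose $\df_i(w)\ge d_i$ for all $i$. A periodic state of $w$ in $Q_i$ belongs to $Q_iw$, so $w$ has at least $n$ states that are not periodic. The sets $Qw^k$ decrease strictly until only periodic states remain. Hence $\df(w^n)\ge n$.

Let $z$ be the concatenation of all words of length $\lceil n^{3/4}\rceil$. By \eqref{pin}, $\df_i(z)\ge d_i$ whenever $d_i\le n^{1/4}$. There are at most $n^{3/4}$ other indices, and over them $\sum\sqrt{d_i}\le n^{7/8}$. Guess their number and the values $d_i$, and draw for each an independent word from Theorem \ref{gen}. Let $w$ be the concatenation of $z$ and these words. Then $w^n$ has length $2^{O(\theta)}$, and $\df(w^n)\ge n$ with probability at least $\gamma=t^{-n}2^{-O(\theta)}$.

The distribution of $w^n$ does not depend on the automaton, and there are at most $N^{tN+1}$ automata to consider. By the union bound, $\lceil(tN+2)(\ln N)/\gamma\rceil$ independent samples serve all of them with positive probability.
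\end{proof}

\subsection{Automata of arbitrary size}\label{arb}

We show that if a word has a hole outside a certain set of polynomial size, then this hole can be multiplied. As long as no hole leaves that set, the automaton behaves like a small one. We need sample spaces whose size does not depend on the number of states.

\begin{lem}[\cite{INW,RV,HPV}]\label{inw}
Let $U$ be a finite list, $k\ge2$ and $0<\xi<1$. There is a list $\Omega$ of $|U|(k/\xi)^{O(\log k)}$ tuples $(u_1,\dots,u_k)\in U^k$ in which each coordinate is uniform on $U$, with the following property. For all square matrices $A_i(u)$ of any common size and of spectral norm at most one,
\[ \Bigl\|\E_{\Omega}\,A_1(u_1)\cdots A_k(u_k)-\prod_{i=1}^k\E_{u\in U}A_i(u)\Bigr\|\le\xi . \]
\end{lem}

\begin{proof}
By padding, we may assume that $k$ is a power of two. Let $\lambda=\xi/k$. On every finite set there is a regular multigraph of degree $\lambda^{-O(1)}$ whose normalized adjacency matrix is within $\lambda$, in spectral norm, of the uniform averaging matrix: take a power of an expander \cite{HLW}. Starting from $U$, double the length of the tuples by concatenating the two ends of each directed edge of such a graph on the current list. Compared with two independent halves, this changes the expected product by at most $\lambda$. So the errors satisfy $\xi_1=0$ and $\xi_{2l}\le2\xi_l+\lambda$, whence $\xi_k\le k\lambda$.
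\end{proof}

Put $s=120n^2$ and $L=4ts^4$. Apply Lemma \ref{inw} to $\Sigma$ with $k=L$ and $\xi=1/s$. Let $U$ list the prefixes of lengths $0,\dots,L-1$ of the resulting words, with multiplicities. Apply the lemma again to $U$, with $k=4n$ and $\xi=1/s$, and call the result $\Omega$. It depends only on $n$ and $t$, and $|\Omega|=2^{O(\log^2n)}$.

For a word $w$, let $T(w)$ be the union of its classes with more than one element. Then $|T(w)|\le2\df(w)$, and
\begin{equation}\label{hole}
\text{if $x$ is a hole of $u$ and $x\notin T(w)$, then $xw$ is a hole of $uw$.}
\end{equation}
We write $D=\bigcup_{a\in\Sigma}T(a)$.

\begin{lem}\label{escape}
Suppose that all letters have deficiency less than $n$. There is a set $Z_0$ of $O(n^9)$ states with the following property. If a word $w$ has a hole outside $Z_0$, then $\df(wu_1wu_2\cdots wu_{4n})\ge n$ for some $(u_1,\dots,u_{4n})\in\Omega$.
\end{lem}

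\begin{proof}
For each letter $a$, choose a permutation $\sigma_a$ of $Q$ that agrees with $a$ on one state of every class. Let $\sigma_u$ be the product of these permutations along a word $u$. If an orbit of the group they generate contains no hole of a letter, then each of its states has a preimage in the orbit under each letter. Such an orbit contains no hole of any word.

Say that $u$ \emph{catches} $x$ if $x\sigma_{u'}\in D$ for some prefix $u'$ of $u$. Each $u\in U$ catches at most $L|D|$ states, and $|D|\le2tn$. Let $Z_0$ consist of
\begin{itemize}
\item the states caught by more than half of the words of $U$;
\item the orbits with fewer than $s$ states that contain a hole of a letter.
\end{itemize}
Then $|Z_0|\le2L|D|+tns=O(n^9)$. Let $p\notin Z_0$ be a hole of $w$. Its orbit has at least $s$ states.

We first show that
\begin{equation}\label{spread}
\Pr_{u\in U}[p\sigma_u=x]\le3/s\qquad\text{for all }x\in Q.
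\end{equation}
Identify permutations with their matrices. Let $P=\frac1t\sum_a\sigma_a$ and $\mu=\frac1L\sum_{i<L}\one_{\{p\}}P^i$. We have $\|\mu\|_2\le1$ and $\|\mu-\mu P\|_2\le2/L$, so
\[ \sum_a\|\mu-\mu\sigma_a\|_2^2=2t\,\langle\mu,\mu-\mu P\rangle\le4t/L=s^{-4}. \]
Thus $\mu$ changes by at most $s^{-2}$ along an edge $y\to y\sigma_a$. Every $x$ in the orbit of $p$ has $s$ states at distance less than $s$. Hence $1\ge s(\mu(x)-1/s)$, that is, $\mu(x)\le2/s$. Outside the orbit $\mu$ vanishes. Passing from independent letters to $U$ adds at most $1/s$, which proves \eqref{spread}.

Suppose now that the conclusion of the lemma fails. Every $u\in U$ occurs in some tuple of $\Omega$, so $\df(wu)<n$ and $|T(wu)|\le2n$. Choose a permutation $\tau(u)$ of $Q$ that agrees with $wu$ outside $T(wu)$. Given a tuple, define for $i\le j$
\[ x_{i,j}=p\,\sigma_{u_i}\tau(u_{i+1})\cdots\tau(u_j). \]
Call $i$ \emph{good} if $u_i$ does not catch $p$ and $x_{i,j-1}\notin T(wu_j)$ for all $j>i$.

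Let $i$ be good. By \eqref{hole}, $x_{i,i}$ is a hole of $wu_i$, and $x_{i,4n}$ is a hole of the whole word. If $i<j$ are both good, then $x_{i,j}$ lies in $Qwu_j$ while $x_{j,j}$ does not. So $x_{i,4n}\ne x_{j,4n}$. The deficiency of the whole word is therefore at least the number of good indices.

If the $u_i$ were independent, \eqref{spread} would bound the probability that $x_{i,j-1}\in T(wu_j)$ by $6n/s$. The indicator of this event is $\sqrt{2n}$ times the $(p,p)$ entry of
\[ \sigma_{u_i}\,\tau(u_{i+1})\cdots\tau(u_{j-1})\cdot\frac{\one_{T(wu_j)}^T\one_{\{p\}}}{\sqrt{2n}}, \]
a product of matrices of norm at most one. So under $\Omega$ its probability is at most $(6n+\sqrt{2n})/s$. An index fails to be good with probability at most
\[ \frac12+\frac{4n(6n+\sqrt{2n})}{s}\le\frac34 . \]
Some tuple thus has at least $n$ good indices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
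The lower bound was shown in the introduction. Let $\W$ be given by Theorem \ref{bounded} for $N=Cn^9$, where $C$ is a large enough integer depending on $t$. Concatenate all letters, all words of $\W$, and all words
\[ wu_1wu_2\cdots wu_{4n}, \]
where $w$ is a prefix of a word of $\W$ and $(u_1,\dots,u_{4n})\in\Omega$. The result has length $t^n2^{O(n^{7/8}\log^4n)}$. We show that in every $n$-compressible automaton $\A$ one of the concatenated words has deficiency at least $n$. We may assume that all letters have deficiency less than $n$.

Let $u^*$ be a shortest word of deficiency at least $n$. By \eqref{pin}, $|u^*|\le n^3$. Let $Z$ consist of the set $Z_0$ of Lemma \ref{escape}, the set $D$, the holes of the letters, and the holes of the proper prefixes of $u^*$. Put $Z'=Z\cup\bigcup_aZa$. Then $|Z'|\le N$.

We define an automaton $\A'$ on $Z'$. For a letter $a$, call $x\in Z'$ an \emph{exit} if $xa\notin Z'$, and call $y\in Z'$ an \emph{entry} if it has a preimage outside $Z'$. No exit lies in $Z$. Since $D\subseteq Z$, an entry has only one preimage. The states of $Z'$ that are not exits include $T(a)$, so their image has $|Z'|-\#\text{exits}-\df(a)$ elements. The rest of $Z'$ consists of the entries and the $\df(a)$ holes of $a$. Hence there are as many exits as entries. In $\A'$ the letter $a$ sends the exits bijectively to the entries, and acts as in $\A$ elsewhere.

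In any automaton, $y$ is a hole of $ua$ exactly when all preimages of $y$ under $a$ are holes of $u$. Suppose that $u$ has the same holes in $\A$ and $\A'$, and that they lie in $Z$. Then, in either automaton, a hole of $ua$ lies in $Z'$ and is not an entry. Such a state has the same preimages in both automata, so $ua$ has the same holes in both. By induction, a word has the same holes in $\A$ and $\A'$ provided that the holes in $\A$ of its proper prefixes all lie in $Z$.

This applies to $u^*$, so $\A'$ is $n$-compressible. Some word of $\W$ therefore has deficiency at least $n$ in $\A'$. Either it has the same deficiency in $\A$, or one of its prefixes $w$ has a hole outside $Z$ in $\A$. In the second case Lemma \ref{escape} applies to $w$, and the proof is complete.
\end{proof}

\end{document}
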